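\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsthm,amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\cp}{{\rm CP}}
\newcommand{\rp}{{\rm RP}}
\newcommand{\sgn}{{\rm sgn}}
\newcommand{\sump}{\sum\nolimits'}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Fitting Martingales To Discontinuous Marginals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lowther showed that marginals which increase in the convex order and are weakly continuous in time are fitted by exactly one almost-continuous strong Markov martingale. We remove the continuity assumption. The marginals may jump on any countable set of times and, once a monotone martingale coupling is chosen across each jump, there is exactly one fitting martingale of the corresponding kind. We determine precisely when the marginals alone suffice, and show that the fit is the only continuous one.

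We also dispense with almost-continuity. Every martingale with Kellerer's Lipschitz property is determined by its marginals and the intensity of those jumps which occur at fixed times or pass over marginal mass. An example shows that both uniqueness statements fail for general strong Markov martingales.
\end{abstract}

\section{Introduction}

Let $(\mu_t)_{t\ge0}$ be integrable probability measures on $\R$ which have a common mean and increase in the convex order. Kellerer \cite{Kellerer}, extending the discrete time theorem of Strassen \cite{Strassen}, proved that they are the marginals of a Markov martingale. There are usually many such martingales. When $t\mapsto\mu_t$ is weakly continuous, Lowther \cite[Theorems 1.3--1.5]{Fit} proved that exactly one of them is an \emph{almost-continuous diffusion}, and that this is the only choice depending continuously on the marginals. His theorem needs the strong Markov property \cite{BLPS} and fails in the plane \cite{PRS}. See \cite{BPS} for a survey.

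For marginals which jump there are further proofs of existence, such as \cite{BHS}, and constructions of particular solutions by martingale transport \cite{Juillet,BHJ}. The purpose of this paper is to extend Lowther's theorem itself. Finitely many jumps can be handled by concatenation. In general, though, the jump times are dense, and there is no time interval on which his result applies.

All martingales below are real valued and c\`adl\`ag, and $(\F_t)$ is the usual augmentation of the natural filtration. As in \cite{Fit}, marginals are described by the function $C(t,x)=\int(y-x)_+\,\mu_t(dy)$.

\begin{definition}
Let $\rp$ be the set of $C:\R_+\times\R\to\R$ which are convex in $x$, increasing and right-continuous in $t$, tend to $0$ as $x\to\infty$, and for which $C(t,x)+x$ has a finite limit independent of $t$ as $x\to-\infty$. Let $\cp$ be the subset of those which are continuous in $t$.
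\end{definition}

The marginals of every martingale lie in $\rp$, so these conditions impose no restriction. Write $\mu_{t-}$ for the measure corresponding to $C(t-,\cdot)$, and put
\[
J=\{t>0:\mu_{t-}\ne\mu_t\}.
\]
This set is countable. For a martingale $X$ with these marginals, it is the set of $t$ with $\PP(X_{t-}\neq X_t)>0$. Throughout, $Y$ is an independent copy of $X$ and
\[
D=X-Y,\qquad \sigma_s=\inf\{u\ge s:D_u=0\}.
\]

\begin{definition}\label{def:fjd}
A martingale $X$ is a \emph{diffusion with fixed jumps} (FJD) if the following hold.
\begin{enumerate}
\item It is strong Markov: for each $t$ and bounded Borel $g$ there is a Borel $f$ with $\E[g(X_t)\mid\F_\tau]=f(\tau,X_\tau)$ for all stopping times $\tau\le t$.
\item For each $t\in J$, $X_t$ is conditionally independent of $\F_{t-}$ given $X_{t-}$.
\item For each $s$, almost surely $D_{u-}D_u>0$ for all $u\in(s,\sigma_s)\setminus J$.
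\end{enumerate}
\end{definition}

Condition 3 says that, outside $J$, independent copies cannot change order without meeting. It holds whenever $X$ is continuous outside $J$. If $J$ is empty, condition 2 is void and condition 3 is equivalent to Lowther's almost-continuity, which asks that $D$ should not change sign on $[s,\sigma_s)$. Indeed, under his condition $\sgn(D_s)D_{u\wedge\sigma_s}$ is a nonnegative martingale over $u\ge s$, so it stays at zero once its left limit vanishes.

\begin{definition}
A martingale coupling $\mu(dx)K(x,dy)$ is \emph{monotone} if $K(x,\cdot)$ is stochastically increasing in $x$ on a set of full $\mu$-measure. A pair $(C,\pi)$ is \emph{admissible} if $C\in\rp$ and $\pi=(\pi_t)_{t>0}$, where $\pi_t$ is a monotone martingale coupling of $\mu_{t-}$ and $\mu_t$.
\end{definition}

For $t\notin J$, $\pi_t$ is necessarily the identity coupling. A martingale coupling is monotone if and only if its kernel takes 1-Lipschitz functions to 1-Lipschitz functions \cite[Section 5]{BPS}. Any two measures in convex order have such a coupling \cite{Kellerer,BHS}, so every $C\in\rp$ belongs to an admissible pair. Our main result is as follows.

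\begin{theorem}\label{thm:main}
For every admissible $(C,\pi)$ there is an FJD martingale $X$, unique in law, such that $\E[(X_t-x)_+]=C(t,x)$ and $(X_{t-},X_t)$ has law $\pi_t$ for all $t$ and $x$.
\end{theorem}

The case $J=\emptyset$ is \cite[Theorem 1.3]{Fit}. The proof occupies Sections \ref{sec:ex} and \ref{sec:un}. Uniqueness is obtained from an energy estimate, without using Lowther's uniqueness theorem or the backward equation \cite{Back} behind it. It is natural to hope that monotonicity could be dropped, as it can when $J$ is finite. We disprove this in Section \ref{sec:counter}.

We can also say exactly when the marginals alone are enough. Call $t\in J$ \emph{rigid} if, for each connected component $I$ of $\{x:C(t,x)>C(t-,x)\}$, either $\mu_t(I)=0$ or the restriction of $\mu_{t-}$ to $I$ is carried by one point.

\begin{theorem}\label{thm:rigid}
Every $C\in\rp$ is fitted by an FJD martingale. It is unique in law if and only if every $t\in J$ is rigid.
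\end{theorem}

Lowther's two results on continuity also have counterparts. Put
\[
G(t)=\iint|x-y|\,\mu_t(dx)\mu_t(dy),\qquad \gamma=\sum_{u\in J}\Delta G(u)\,\delta_u .
\]
We say that admissible pairs $(C_n,\pi^n)$ \emph{converge} to $(C,\pi)$ if
\begin{itemize}
\item $\mu^n_t\to\mu_t$ weakly and with first absolute moments, for all $t$;
\item $\pi^n_t\to\pi_t$ weakly, for all $t\in J$;
\item $\gamma_n(0,t]\to\gamma(0,t]$, for all $t$.
\end{itemize}

\begin{theorem}\label{thm:cts}
Let $\PP_{C,\pi}$ be the law given by Theorem \ref{thm:main}. If $(C_n,\pi^n)$ converges to $(C,\pi)$, then $\PP_{C_n,\pi^n}\to\PP_{C,\pi}$ in finite-dimensional distributions. No other map has this property, among those which assign to every admissible $(C,\pi)$ a martingale law with marginals $C$ and couplings $\pi$ satisfying condition 2 of Definition \ref{def:fjd}.
\end{theorem}

Finally, we allow arbitrary jumps at random times. Call a martingale \emph{Lipschitz} if, for $s<t$ and each bounded 1-Lipschitz $g$, there is a 1-Lipschitz $f$ with
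\begin{equation}\label{eq:lip}
\E[g(X_t)\mid\F_s]=f(X_s).
\end{equation}
Equivalently, it is Markov with monotone transitions. This is the class in which Kellerer's theorem is proved. It contains the martingales with independent increments and, as we shall see, those of Theorem \ref{thm:main}. Call $(u,x,x')$, with $x\ne x'$, a \emph{crossing} if $u\in J$ or if $\mu_u$ charges the open interval between $x$ and $x'$. The \emph{crossing measure} of $X$ is given on Borel sets $A$ of crossings by
\[
\nu(A)=\E\sum_{u>0}1_A(u,X_{u-},X_u).
\]

\begin{theorem}\label{thm:lip}
Two Lipschitz martingales with the same marginals and the same crossing measure have the same law.
\end{theorem}

Lowther's martingales have $\nu=0$. The closest earlier work is \cite{Back}, which expresses a martingale condition for $f(t,X_t)$ through the marginals and jumps of $X$, for $f$ of finite variation in time. It is applied there and in \cite{Fit} to continuous and almost-continuous processes. Theorem \ref{thm:lip}, proved in Section \ref{sec:cross}, is a uniqueness statement only. We do not characterize the measures $\nu$ which can occur, beyond the case of Theorem \ref{thm:main}.

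Several ideas are borrowed. Stopping two independent copies when they meet comes from \cite{Hobson,Prop,Limits}, the compactness of Lipschitz martingales is Kellerer's, and conditioning in reversed time is used in \cite{Back,Fit}. Energy estimates are classical for forward equations with regular coefficients. For an analytic uniqueness theorem in that setting, due to Pierre, see \cite[Chapter 6]{HPRY}.

\section{Examples}

\subsection{Dense jump times}

Let $W$ be a Brownian motion, $(t_j)$ a dense sequence of distinct positive times, and $(\xi_j)$ nondegenerate centred variables, independent of each other and of $W$, with $\sum\E|\xi_j|<\infty$. Then $X_t=W_t+\sum_{t_j\le t}\xi_j$ is an FJD martingale with monotone couplings. By Theorem \ref{thm:main}, no other FJD martingale has the same laws of $(X_{t-},X_t)$.

For an instance of Theorem \ref{thm:rigid}, take marginals on the integers such that, at each $t\in J$, the function $C(\cdot,n)$ jumps for only one integer $n$. The only component is then $(n-1,n+1)$, so every jump is rigid.

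\subsection{Accumulating jumps}

Let $Z$ start with a standard normal value, which is replaced by an independent standard normal at rate $1/(2+2t)$, and put $X_t=\sqrt{1+t}\,Z_t$. This is a process of the type studied in \cite{HK}. With $p=\sqrt{(1+s)/(1+t)}$, its transition kernel is $p\,\delta_{x/p}+(1-p)\mu_t$. So $X$ is a Lipschitz martingale with the marginals of $W_{1+t}$, and the crossing measure cannot be left out of Theorem \ref{thm:lip}.

The processes $X_{\lfloor nt\rfloor/n}$ are FJD martingales with monotone couplings. They converge to $X$ and not to $W_{1+t}$. Hence the condition on $\gamma_n$ cannot be left out of Theorem \ref{thm:cts}.

\subsection{Jumps which are not monotone}\label{sec:counter}

We construct FJD martingales $X^+$ and $X^-$ with different laws, both continuous at irrational times, such that $(X^+_{t-},X^+_t)$ and $(X^-_{t-},X^-_t)$ have the same law for every $t$.

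Let $W$ be a Brownian motion started at $0$. To each triple of rationals $(p,q,r)$ with $0<p<q$ attach two processes.
\begin{itemize}
\item The \emph{early} process starts with modulus $1+1_{\{W_q-W_p>r\}}$ and a fair random sign. At time $p$ it jumps to $3$ or $-3$, with probabilities making it a martingale.
\item The \emph{late} process starts at $0$. At time $q$ it jumps to a value with modulus $1+1_{\{\pm(W_q-W_p)>r\}}$ and a fair random sign.
\end{itemize}
They are otherwise constant, and all of them are conditionally independent given $W$. List them as $Z^1,Z^2,\ldots$ and put $X^\pm=\sum_n10^{-n}Z^n$, where the superscript is the sign used in the late moduli. This is a bounded martingale which jumps only at rational times.

The digits $Z^n_t$ lie in $\{-3,\ldots,3\}$, so they can be read off from $X^\pm_t$. They reveal $W_q-W_p$ whenever $p>t$ or $q\le t$. By continuity of $W$, its whole path is therefore a Borel function of $(t,X^\pm_t)$, simultaneously for all $t$. In the same way it is a function of $(t,X^\pm_{t-})$, which gives condition 2. If $g$ depends on finitely many digits, then the conditional expectation of $g(X^\pm_t)$ given $W$ and the digits up to time $u$ is a function of $u$, $W$ and the current digits, and is right-continuous in $u$. So it has the form $f(u,X^\pm_u)$. Optional sampling and the monotone class theorem give condition 1. Condition 3 holds by continuity outside $J$.

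An early process with $p<t$ contributes to $(X^\pm_{t-},X^\pm_t)$ only a fair sign independent of $W$. The other early processes involve increments of $W$ on $[t,\infty)$, and the late processes which have jumped involve increments on $[0,t]$. Reversing the sign of the increments on $[0,t]$ shows that the two pairs have the same law.

However, for a triple with $r=0$, the initial modulus of the early process almost surely equals the final modulus of the late process under $X^+$, and almost surely differs from it under $X^-$. So the laws differ. Thus monotonicity cannot be removed from Theorem \ref{thm:main}, and `Lipschitz' cannot be replaced by `strong Markov' in Theorem \ref{thm:lip}.

\section{Existence}\label{sec:ex}

We start with two estimates on the pair $(X,Y)$, which are also the basis of the uniqueness proofs. Let $(\HH_t)$ be the usual augmentation of the filtration of the pair. By independence, martingales in the filtration of $X$ or of $Y$ are $\HH$-martingales.

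Put $\psi(x)=\sqrt{1+x^2}$ and $\theta(t)=\mu_t(\psi)$. Then $\theta$ is increasing and right-continuous, with jump set $J$. By strict convexity, for any $\eta,R>0$ there is a $c$ such that
\begin{equation}\label{eq:breg}
|y-x|\le\eta+c\big(\psi(y)-\psi(x)-\psi'(x)(y-x)\big),\qquad |x|\le R.
\end{equation}

We often partition a bounded time interval into steps $(a,b]$. Given a finite $F\subseteq J$, a prime on a sum or maximum restricts it to the steps which do not meet $F$. By the \emph{double limit} we mean the upper limit as the mesh tends to zero, followed by the limit as $F\uparrow J$. Since $t\mapsto X_t$ is c\`adl\`ag in $L^1$ with jump set $J$,
\begin{equation}\label{eq:double}
\sump(\theta(b)-\theta(a))^2,\quad \sump\gamma(a,b],\quad \max\nolimits'\E|X_b-X_a|
\end{equation}
all vanish in the double limit. When a step $(a,b]$ is fixed, we write $\sigma=\sigma_a$.

With $\sgn(0)=0$, set
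\[
\ell(x,x',y)=|x'-y|-|x-y|-\sgn(x-y)(x'-x),\qquad \ell_u=\ell(D_{u-},D_u,0).
\]
These are nonnegative. For $x\ne y$, $\ell(x,x',y)$ equals $2|x'-y|$ if $y$ lies between $x$ and $x'$, and is zero otherwise.

\begin{lemma}\label{lem:tanaka}
For any martingale $X$ we have $\E\sum_{u\le b}\ell_u\le G(b)$. If $0\le w\le1$ is $\HH_a$-measurable, then
\[
\E\big[w(|D_{b\wedge\sigma}|-|D_a|)\big]\le\E\Big[w\sum_{a<u\le b,\ u<\sigma}\ell_u\Big].
\]
Under condition 3 the right hand side is at most $\gamma(a,b]$.
\end{lemma}
\begin{proof}
By Tanaka's formula \cite[Section IV.7]{Protter}, $|D_t|-\sum_{u\le t}\ell_u$ is the sum of a local martingale and a continuous increasing process which grows only on $\{D=0\}$. The increasing process is constant on $[a,\sigma]$, and $\ell_\sigma=0$. Localization and Fatou's lemma give both inequalities. Under condition 3 only times $u\in J$ contribute to the last sum, and $\E\ell_u=\Delta G(u)$.
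\end{proof}

For a step $(a,b]$ put $V_u=\E[\psi(X_b)\mid\F_u]-\psi(X_u)$, and let $V'$ be the same process for $Y$. These are independent nonnegative supermartingales on $[a,b]$, so
\begin{equation}\label{eq:both}
\PP\Big(\sup_{[a,b]}V>\lambda,\ \sup_{[a,b]}V'>\lambda\Big)\le\lambda^{-2}(\theta(b)-\theta(a))^2.
\end{equation}
We use this to show that copies which have met are unlikely to separate quickly. Let $S=\max(|X|,|Y|,R)$. This is a submartingale, and
\begin{equation}\label{eq:tail}
\E[S_T-S_0]\le2\,\E(|X_T|-R)_+ .
\end{equation}

\begin{lemma}\label{lem:meet}
Let $X$ be a strong Markov martingale. On $\{\sigma\le b\}$, $X_b$ and $Y_b$ have the same conditional law given $\HH_\sigma$. For $\eta,R>0$ there is a $c$, depending only on $\eta$ and $R$, such that every $A\in\HH_\sigma$ contained in $\{\sigma\le b\}$ satisfies
\[
\E[|D_b|;A]\le\eta\,\PP(A)+c(\theta(b)-\theta(a))^2+2\,\E[S_b-S_a].
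\]
\end{lemma}
\begin{proof}
With $f,g$ as in condition 1, the optional section theorem shows that $\E[g(X_b)\mid\F_u]$ and $f(u,X_u)$ are indistinguishable on $[0,b]$. The same holds for $Y$. Optional sampling gives the first claim, since $X_\sigma=Y_\sigma$.

We have $2S_b\ge|X_b+Y_b|+|D_b|$. On $A\cap\{|X_\sigma|>R\}$ we also have $S_\sigma=|X_\sigma|$, so that $\E[|D_b|\mid\HH_\sigma]\le2\,\E[S_b-S_\sigma\mid\HH_\sigma]$. This part of $A$ contributes at most $2\,\E[S_b-S_a]$.

On $\{\sigma\le b\}$ the first claim gives $V_\sigma=V'_\sigma$, and integrating (\ref{eq:both}) gives
\[
\E[(V_\sigma-\lambda)_+;\sigma\le b]\le\lambda^{-1}(\theta(b)-\theta(a))^2.
\]
On $A\cap\{|X_\sigma|\le R\}$, apply (\ref{eq:breg}) to both copies with $\eta/4$ in place of $\eta$. This gives $\E[|D_b|\mid\HH_\sigma]\le\eta/2+2c'V_\sigma$ for a constant $c'$. Now take $\lambda=\eta/(4c')$.
\end{proof}

Most of Definition \ref{def:fjd} follows from the Lipschitz property. That it implies the strong Markov property is known \cite{Limits,BHS}.

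\begin{lemma}\label{lem:reg}
Let $X$ be a martingale and $Q\subset\R_+$ be countable and dense. Suppose that (\ref{eq:lip}) holds for $s<t$ in $Q$, with $\F_s$ replaced by $\F^Q_s=\sigma(X_r:r\in Q,\,r\le s)$. Then $X$ is Lipschitz and satisfies conditions 1 and 2. Furthermore, for each $s$, almost surely $D_{u-}\ne0$ for all $u\in(s,\sigma_s)\setminus J$.
\end{lemma}
\begin{proof}
The variables $f(X_r)$ with $f$ 1-Lipschitz form a closed subset of $L^1$. So, for every $t$, every 1-Lipschitz $g$ and every $r<t$ in $Q$, we have $\E[g(X_t)\mid\F^Q_r]=f(r,X_r)$ with $f(r,\cdot)$ 1-Lipschitz. Let $f^+(u,x)$ and $f^-(u,x)$ be the upper limits of $f(r,x)$ as $r\in Q$ strictly decreases and strictly increases to $u$, with $f^+(t,\cdot)=g$. The Lipschitz bound shows that the c\`adl\`ag martingale $\E[g(X_t)\mid\F_u]$ equals $f^+(u,X_u)$, and has left limit $f^-(u,X_{u-})$, simultaneously for all $u\le t$. This gives (\ref{eq:lip}) and, by the monotone class theorem, conditions 1 and 2.

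The set $\{u\in(s,\sigma_s]:D_{u-}=0\}$ is previsible, and its points other than $\sigma_s$ are jump times of $D$. So it is a countable union of graphs of previsible times \cite[I.2.23]{JS}. Let $\tau$ be one of them, fix $T$, and on $\{\tau\le T\}$ put
\[
\alpha=\E[\psi(X_\tau)-\psi(X_{\tau-})\mid\HH_{\tau-}].
\]
On $\{a<\tau\le b\}$ we have $\alpha\le V_{\tau-}$. We also have $V_{\tau-}=V'_{\tau-}$ there, by the first paragraph with $g=\psi$ and the equality $X_{\tau-}=Y_{\tau-}$. Summing (\ref{eq:both}) and taking the double limit shows that $\alpha=0$ on $\{\tau\le T,\,\tau\notin J\}$. Strict convexity of $\psi$ gives $X_\tau=X_{\tau-}$ on this event, and likewise $Y_\tau=Y_{\tau-}$. Hence $D_\tau=0$ and $\tau=\sigma_s$.
\end{proof}

We can now pass to limits.

\begin{lemma}\label{lem:limit}
Suppose that $(C_n,\pi^n)$ converges to $(C,\pi)$ and is fitted by a Lipschitz FJD martingale $X^n$. Let $Q\supseteq J\cup\{0\}$ be countable and dense. Then a subsequence of $X^n$ converges, in finite-dimensional distributions on $Q$, to a Lipschitz FJD martingale fitting $(C,\pi)$.
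\end{lemma}
\begin{proof}
For each $t$ the variables $X^n_t$ are uniformly integrable. So a subsequence converges on $Q$ to a martingale. A martingale coupling of a measure with itself is the identity, so right-continuity of $C$ allows us to extend the limit to a c\`adl\`ag martingale $X$ with marginals $C$. For bounded 1-Lipschitz $g$, the functions $f_n$ in (\ref{eq:lip}) can be taken uniformly bounded, and have a locally uniformly convergent subsequence. So the hypothesis of Lemma \ref{lem:reg} holds for $X$.

Let $t\in J$ and $s<t$ with $s\in Q$. By (\ref{eq:breg}),
\[
\E\big[|X^n_{t-}-X^n_s|\wedge1\big]\le\eta+c(\theta_n(t-)-\theta_n(s))+\theta_n(t)/R.
\]
The variables $X^n_{t-}$ are uniformly integrable and converge in law to $\mu_{t-}$, so $\theta_n(t-)\to\theta(t-)$. The left hand side therefore vanishes as $n\to\infty$ and then $s\uparrow t$. It follows that $(X_{t-},X_t)$ has law $\lim\pi^n_t=\pi_t$.

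By Lemma \ref{lem:reg}, it remains to exclude times $u\notin J$ with $D_{u-}D_u<0$. Fix $\delta>0$ and $T\in Q$, and partition $(0,T]$ at points of $Q$. For each step set
\[
E_{ab}=\{D_aD_b<0,\ |D_a|>\delta,\ |D_b|>\delta\},\qquad A_{ab}=\{|D_a|>\delta,\ \sigma\le b\}.
\]
Work first with $X^n$. By the martingale property and Lemma \ref{lem:tanaka},
\[
2\delta\,\PP(E_{ab},\sigma>b)\le\E\big[|D_{b\wedge\sigma}|-\sgn(D_a)D_{b\wedge\sigma}\big]\le\gamma_n(a,b].
\]
Also, $\delta\,\PP(E_{ab},\sigma\le b)\le\E[|D_b|;A_{ab}]$. At the origin, the convex function $\chi(x)=(|x|-\delta/2)_+$ exceeds by $\delta/2$ its tangent at any point of modulus above $\delta$. So $\delta\,\PP(A_{ab})\le2\,\E[\chi(D_b)-\chi(D_a)]$, and $\sum\PP(A_{ab})\le2G_n(T)/\delta$. Lemma \ref{lem:meet} and (\ref{eq:tail}) now give
\[
\delta\sump\PP(E_{ab})\le\sump\big(\gamma_n(a,b]+c(\theta_n(b)-\theta_n(a))^2\big)+\frac{2\eta G_n(T)}{\delta}+4\,\E(|X^n_T|-R)_+ .
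\]
The events $E_{ab}$ are open, so the inequality passes to $X$. Suppose that $u\in(0,T)\setminus J$, and that $D_{u-}$ and $D_u$ have opposite signs and moduli above $\delta$. For small mesh, the step containing $u$ avoids $F$ and $E_{ab}$ occurs. By Fatou's lemma and (\ref{eq:double}), the probability that such a $u$ exists is at most
\[
2\eta G(T)/\delta^2+4\,\E(|X_T|-R)_+/\delta .
\]
Let $\eta\to0$ and $R\to\infty$. As $\delta$ and $T$ are arbitrary, condition 3 holds.
\end{proof}

\begin{lemma}\label{lem:exist}
Every admissible $(C,\pi)$ is fitted by a Lipschitz FJD martingale.
\end{lemma}
\begin{proof}
We use two results of Lowther. Every element of $\cp$ is fitted by an almost-continuous strong Markov martingale \cite[Lemma 3.5]{Fit}, and such martingales satisfy (\ref{eq:lip}) \cite[Theorem 1.5]{Prop}.

For each $n$ choose times $0=t_0<t_1<\cdots\uparrow\infty$, with mesh at most $1/n$, which include the first $n$ points of an enumeration of $J$. On $[t_k,t_{k+1})$ let $C_n$ agree with any element of $\cp$ which equals $C(t_k,\cdot)$ at $t_k$ and $C(t_{k+1}-,\cdot)$ at $t_{k+1}$, such as the linear interpolation. Put $\pi^n_{t_k}=\pi_{t_k}$. Then $C_n\to C$ pointwise, the means agree, and $\gamma_n$ is the restriction of $\gamma$ to the grid. So $(C_n,\pi^n)$ converges to $(C,\pi)$.

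Let $X^n$ be the Markov concatenation which follows Lowther's martingale on each $[t_k,t_{k+1})$ and then jumps according to $\pi_{t_{k+1}}$. Its transitions preserve 1-Lipschitz functions, so Lemma \ref{lem:reg} applies. Condition 3 holds inside each interval of the grid, and at a grid time outside $J$ there is almost surely no jump. The result follows from Lemma \ref{lem:limit}.
\end{proof}

\section{Uniqueness}\label{sec:un}

For a signed measure $m$ with total mass zero and finite first moment, define the energy
\[
\En(m)=-\iint|x-y|\,m(dx)m(dy)=2\int m((-\infty,z])^2\,dz .
\]
This is a positive definite quadratic form. We shall start the same measure under two candidate martingales, and show that the energy of the difference stays at zero. Monotonicity enters through the following fact.

\begin{lemma}\label{lem:contract}
If $\mu(dx)K(x,dy)$ is a monotone martingale coupling, $|m|\le\mu$ and $m(\R)=0$, then $\En(mK)\le\En(m)$.
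\end{lemma}
\begin{proof}
Let $F_x$ be the distribution function of $K(x,\cdot)$. For $x<y$ in a set $\Gamma$ of full measure, $F_x-F_y$ is nonnegative with integral $y-x$. Consider first any $m$ of mass zero carried by points $x_1<\cdots<x_n$ of $\Gamma$, and put $M_i=m((-\infty,x_i])$. The distribution function of $mK$ is $\sum_{i<n}M_i(F_{x_i}-F_{x_{i+1}})$. The weights $F_{x_i}-F_{x_{i+1}}$ are nonnegative with sum at most $1$, so Jensen's inequality gives
\[
\En(mK)\le2\sum_{i<n}M_i^2(x_{i+1}-x_i)=\En(m).
\]
In general, take the images of $m$ under maps $q_n:\Gamma\to\Gamma$ with finite range and $\int|q_n(x)-x|\,d\mu\to0$. The distribution functions on both sides are bounded and converge in $L^1$, hence in $L^2$.
\end{proof}

Fix a step $(a,b]$ and a Borel $\phi:\R\to[0,1]$. Define $\phi'$ by $\phi'(X_b)=\E[\phi(X_a)\mid X_b]$, and put
\begin{gather*}
N=\phi(X_a)-\phi(Y_a),\qquad v=\mu_a(\phi^2)-\mu_b(\phi'^2)\ge0,\\
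k(x,y)=\E\big[|X_b-y|\bigm|X_a=x\big]-|x-y|=\E\big[\ell(x,X_b,y)\bigm|X_a=x\big].
\end{gather*}
The function $\kappa(y)=\int k(x,y)\,\mu_a(dx)$ depends only on the marginals, and $0\le\kappa\le\E|X_b-X_a|$. The next two lemmas estimate the error made by replacing $\int k(x,y)\phi(x)\,\mu_a(dx)$ with $\kappa\phi$ or with $\kappa\phi'$.

\begin{lemma}\label{lem:rem}
For Borel $0\le j\le k$, set
\[
r(y)=\int j(x,y)(\phi(x)-\phi(y))\,\mu_a(dx),\quad r'(y)=\int j(x,y)(\phi(x)-\phi'(y))\,\mu_a(dx).
\]
Then
\[
\mu_a(|r|)+\mu_b(|r'|)\le\E\big[|N|(j(Y_a,X_a)+j(X_a,Y_b))\big].
\]
For $j=k$ the right hand side equals $\E[|N|(|D_b|-|D_a|)]$.
\end{lemma}
\begin{proof}
By independence, $r(X_a)=-\E[Nj(Y_a,X_a)\mid X_a]$ and $r'(Y_b)=\E[Nj(X_a,Y_b)\mid Y_b]$, which gives the inequality. Inside the expectation, $k(Y_a,X_a)$ can be replaced by $|X_a-Y_b|-|D_a|$, and $k(X_a,Y_b)$ by $|D_b|-|X_a-Y_b|$.
\end{proof}

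\begin{lemma}\label{lem:key}
Let $X$ be a strong Markov martingale and $\delta,R>0$. There is a $c$, depending only on $\delta$ and $R$, such that
\begin{multline*}
\E\big[|N|(|D_b|-|D_a|)\big]\le\delta(G(b)-G(a))+2\delta v+2\,\E[S_b-S_a]\\
+c(\theta(b)-\theta(a))^2+\E\Big[|N|\sum_{a<u\le b,\ u<\sigma}\ell_u\Big].
\end{multline*}
\end{lemma}
\begin{proof}
Write $|D_b|=|D_{b\wedge\sigma}|+|D_b|1_{\{\sigma\le b\}}$. Lemma \ref{lem:tanaka} deals with the first part. With $A=\{|N|>\delta,\,\sigma\le b\}$, the second part contributes at most
\[
\delta\,\E[|D_b|;\sigma\le b]+\E[|D_b|;A]\le\delta(G(b)-G(a))+\E[|D_b|;A].
\]
Put $N'=\phi'(X_b)-\phi'(Y_b)$. By Lemma \ref{lem:meet}, $\E[N'\mid\HH_\sigma]=0$ on $\{\sigma\le b\}$. As $N$ is $\HH_\sigma$-measurable,
\[
\delta^2\PP(A)\le\E[N^2;\sigma\le b]\le\E[(N-N')^2]=2v.
\]
Now apply the inequality of Lemma \ref{lem:meet} with $\eta=\delta^3$.
\end{proof}

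\begin{proof}[Proof of Theorem \ref{thm:main}]
Existence is Lemma \ref{lem:exist}. Let $X$ and $\tilde X$ be two solutions, and use a tilde for quantities belonging to $\tilde X$. Fix $s<T$ and a Borel $h:\R\to[0,1]$. For $t\in[s,T]$ set
\[
\phi_t(X_t)=\E[h(X_s)\mid X_t],\qquad m_t=(\phi_t-\tilde\phi_t)\mu_t,\qquad e(t)=\En(m_t).
\]
Then $e(s)=0$. It is enough to show that $e(T)=0$. The two processes then have the same two-dimensional distributions and, being Markov, the same law.

For $u\in(s,T]$, convergence in $L^1$ gives $e(u-)=\En(m_{u-})$, where
\[
m_{u-}(f)=\E[h(X_s)f(X_{u-})]-\E[h(\tilde X_s)f(\tilde X_{u-})].
\]
By condition 2, $m_u$ is the image of $m_{u-}$ under the kernel of $\pi_u$. So Lemma \ref{lem:contract} gives
\begin{equation}\label{eq:jump}
e(u)\le e(u-).
\end{equation}

Now take $s\le a<b\le T$ and put $U_t(y)=\int|x-y|\,m_t(dx)$. By symmetry of $|x-y|$,
\[
e(b)-e(a)=-\int(U_b-U_a)\,d(m_a+m_b).
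\]
Use the notation of Lemma \ref{lem:rem} with $\phi=\phi_a$ and $j=k$. The Markov property gives $\phi'=\phi_b$ and
\begin{align*}
U_b-U_a&=\int\big(k(x,\cdot)\phi_a(x)-\tilde k(x,\cdot)\tilde\phi_a(x)\big)\,\mu_a(dx)\\
&=\kappa(\phi_a-\tilde\phi_a)+r-\tilde r=\kappa(\phi_b-\tilde\phi_b)+r'-\tilde r'.
\end{align*}
Integrate the last two expressions against $m_a$ and $m_b$ respectively. The terms containing $\kappa$ give nonnegative integrals, so
\[
e(b)-e(a)\le\E\big[|N|(|D_b|-|D_a|)\big]+\E\big[|\tilde N|(|\tilde D_b|-|\tilde D_a|)\big].
\]
Define the increasing function $\rho(t)=2\delta G(t)-2\delta\mu_t(\phi_t^2+\tilde\phi_t^2)+4\,\E S_t$. Lemmas \ref{lem:key} and \ref{lem:tanaka} give
\[
e(b)-e(a)\le\rho(b)-\rho(a)+2c(\theta(b)-\theta(a))^2+2\gamma(a,b].
\]
Sum this over partitions of $(a,b]$ with mesh tending to zero. We find that $H(t)=e(t)-\rho(t)-\gamma'(s,t]$ is decreasing, where
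\[
\gamma'=2\gamma+2c\sum_{u\in J}(\Delta\theta(u))^2\delta_u .
\]
By (\ref{eq:jump}), $H(u)-H(u-)\le-\gamma'(\{u\})$. A decreasing function falls by at least the sum of its jumps, and $\gamma'$ is purely atomic, so $H(T)-H(s)\le-\gamma'(s,T]$. That is,
\[
e(T)\le\rho(T)-\rho(s)\le2\delta G(T)+4\delta+8\,\E(|X_T|-R)_+ .
\]
Let $\delta\to0$ and $R\to\infty$.
\end{proof}

\section{Crossing Jumps}\label{sec:cross}

In this section $X$ and $\tilde X$ are Lipschitz martingales with the same marginals and the same crossing measure $\nu$. Lemma \ref{lem:reg} applies to both. They have the same couplings $\pi_u$, since $\nu$ gives the part of $\pi_u$ off the diagonal and the marginals give the rest.

The last term in Lemma \ref{lem:key} need no longer be small. We show instead that the crossings of the two processes cancel each other.

\begin{lemma}\label{lem:levy}
Let $\Phi\ge0$ be a $\nu$-integrable Borel function on the crossings, extended by zero, and put $B_t=\sum_{u\le t}\Phi(u,X_{u-},X_u)$. As the mesh of a partition of a bounded interval tends to zero,
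\[
\sum\int\Big|\E[B_b-B_a\mid X_a=x]-\E[\tilde B_b-\tilde B_a\mid\tilde X_a=x]\Big|\,\mu_a(dx)\to0 .
\]
\end{lemma}
\begin{proof}
The sum is subadditive in $\Phi$ and at most $2\nu(\Phi)$. The crossings are covered by countably many sets of the form $\{u\}\times\R^2$ with $u\in J$, sets of the form
\[
\{(u,x,x'):u\notin J,\ x<p,\ x'>z,\ \mu_u((p,q))>\epsilon\},\qquad p<q<z,\ \epsilon>0,
\]
and the corresponding sets for downward jumps. By symmetry, we may suppose that $\Phi$ is bounded and carried by a set of one of the first two kinds.

We claim that $B$ has compensator $\int n_u\,d\theta(u)$, where $n$ is bounded and, for $d\theta$-almost every $u$, $n_u$ is almost surely a function of $X_{u-}$. For the first kind this is condition 2. For the second, monotonicity of the transitions and (\ref{eq:breg}) give
\[
\mu_a((p,q))\,\PP(X_a<p,\,X_b>z\mid\F_a)\le\PP(p<X_a<q,\,X_b>z)\le c(\theta(b)-\theta(a)).
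\]
Sum over fine partitions of $(a,b]$. The map $t\mapsto\mu_t((p,q))$ is lower semicontinuous at points outside $J$, so Fatou's lemma gives $\E[B_b-B_a\mid\F_a]\le c'(\theta(b)-\theta(a))$. The compensator therefore has a bounded previsible density $n$ with respect to $d\theta$, which vanishes on $J$. By Lebesgue's differentiation theorem and bounded convergence, for $d\theta$-almost every $u\notin J$,
\[
n_u=\lim_{t\downarrow u}\frac{\E[B_t-B_u\mid\F_u]}{\theta(t)-\theta(u)}\quad\text{in }L^1 .
\]
By the Markov property this is a function of $X_u=X_{u-}$, proving the claim.

It follows that $n_u=n(u,X_{u-})$, where $n(u,x)$ is the density of the $(u,x)$-marginal of $\Phi\nu$ with respect to $d\theta(u)\mu_{u-}(dx)$. This function is the same for $\tilde X$. So the sum in the statement is at most the $d\theta(u)$-integral of
\[
\int\Big|\E[n(u,X_{u-})\mid X_a=x]-\E[n(u,\tilde X_{u-})\mid\tilde X_a=x]\Big|\,\mu_a(dx),
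\]
where $(a,b]$ is the step containing $u$. For bounded $f$ with Lipschitz constant $L$, comparing both terms with $f(x)$ bounds this by
\[
2\mu_{u-}(|n(u,\cdot)-f|)+L\,\E|X_{u-}-X_a|+L\,\E|\tilde X_{u-}-\tilde X_a| .
\]
Such $f$ are dense in $L^1(\mu_{u-})$, so the integrand tends to zero as $a\uparrow u$. Bounded convergence completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lip}]
Fix $s<T$, a Borel $h:\R\to[0,1]$ and a partition of $(s,T]$. We compare each process with the chain which uses the average of the two transition kernels. For a step $(a,b]$, let $K$ and $\tilde K$ be these kernels. Starting from $\phi_s=h$, define recursively
\[
\phi'\mu_b=(\phi_a\mu_a)K,\qquad\tilde\phi'\mu_b=(\phi_a\mu_a)\tilde K,\qquad\phi_b=(\phi'+\tilde\phi')/2 .
\]
We use the notation of Section \ref{sec:un}, with $\phi=\phi_a$ for both processes. Then
\begin{equation}\label{eq:diss}
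\sum\Big(v+\tilde v+\tfrac12\mu_b\big((\phi'-\tilde\phi')^2\big)\Big)=2\sum\big(\mu_a(\phi_a^2)-\mu_b(\phi_b^2)\big)\le2 .
\end{equation}
At points $t$ of the partition put $m_t=\E[h(X_s);X_t\in\cdot\,]-\phi_t\mu_t$. Then $m_s=0$, $|m_t|\le\mu_t$ and $m_b-m_aK=\frac12(\phi'-\tilde\phi')\mu_b$. Expanding the quadratic form $\En$ about $m_b$, and using Lemma \ref{lem:contract}, gives
\[
\En(m_b)\le\En(m_aK)-m_b(\Xi)\le\En(m_a)+\mu_b(|\Xi|),
\]
where $\Xi(y)=\int(k-\tilde k)(x,y)\phi_a(x)\,\mu_a(dx)$. The same bound holds for $\tilde m$. Hence the measure
\[
m_T-\tilde m_T=\E[h(X_s);X_T\in\cdot\,]-\E[h(\tilde X_s);\tilde X_T\in\cdot\,]
\]
has energy at most $4\sum\mu_b(|\Xi|)$. Both processes are Markov, so it suffices to make this sum arbitrarily small.

Consider first the step containing a given $u\in F$. There is a 1-Lipschitz $f_y$, the same for both processes, with $\E[|X_u-y|\mid\F_{u-}]=f_y(X_{u-})$. So $\E[|X_b-y|\mid X_a]$ is within $\E|X_b-X_u|+\E|X_{u-}-X_a|$ of $f_y(X_a)$ in $L^1$, and similarly for $\tilde X$. Thus $\Xi\to0$ uniformly on this step as the mesh tends to zero. It remains to bound $\sump\mu_b(|\Xi|)$ in the double limit.

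For $M\ge1$ let
\[
\Psi(x,x',y)=\min\big\{\ell(x,x',y),\ (M|x-y|-1)_+,\ (M-|y|)_+\big\}.
\]
This is bounded and continuous, and increases to $1_{\{x\ne y\}}\ell$ as $M\to\infty$. As the mesh tends to zero,
\begin{equation}\label{eq:riem}
\E\sum\Big|\Psi(X_a,X_b,Y_b)-\sum_{a<u\le b}\Psi(X_{u-},X_u,Y_u)\Big|\to0 .
\end{equation}
Indeed, $\Psi$ vanishes unless $|x'-x|>1/M$, so the convergence holds along each pair of c\`adl\`ag paths. Each nonzero term requires $X$ to cross one of a fixed finite family of intervals of length $1/(2M)$, so Doob's upcrossing inequality supplies an integrable bound, independent of $Y$. The same argument works with $Y_a,Y_{u-}$ in place of $Y_b,Y_u$, and with $\tilde X$ in place of $X$.

Put $k_1(x,y)=\E[\Psi(x,X_b,y)\mid X_a=x]$ and take $j=k-k_1$ in Lemma \ref{lem:rem}. With $\tilde\kappa_1=\int\tilde k_1(x,\cdot)\,\mu_a(dx)$, which lies between $0$ and $\kappa$, we have at each $y$
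\begin{equation}\label{eq:split}
\Xi=(\kappa-\tilde\kappa_1)(\phi'-\tilde\phi')+\int(k_1-\tilde k_1)(x,y)\big(\phi_a(x)-\phi'(y)\big)\,\mu_a(dx)+r'-\tilde r' .
\end{equation}
We estimate these terms in $L^1(\mu_b)$.

For the first, $\mu_b(\kappa)=\E|D_b|-\E|X_a-Y_b|\le G(b)-G(a)$. The Cauchy--Schwarz inequality and (\ref{eq:diss}) give
\[
\sump\mu_b(\kappa|\phi'-\tilde\phi'|)\le2\big(G(T)\max\nolimits'\E|X_b-X_a|\big)^{1/2},
\]
which vanishes in the double limit.

The second contributes at most $\sum\E\int|k_1-\tilde k_1|(x,Y_b)\,\mu_a(dx)$, where we take $Y$ independent of both processes. If a jump of $X$ or $\tilde X$ at time $u$ is not a crossing, then $Y_u$ almost surely does not lie strictly between its endpoints. So only crossings contribute to the inner sum in (\ref{eq:riem}). Condition on $Y$ and apply Lemma \ref{lem:levy} to $\Phi(u,x,x')=1_{\{u\le T\}}\Psi(x,x',Y_u)$. Since $\nu(\Phi)$ is bounded independently of $Y$, (\ref{eq:riem}) and bounded convergence show that this contribution tends to zero with the mesh.

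For the third, Lemma \ref{lem:rem} gives
\[
\mu_b(|r'|)\le\E\Big[|N|\big(|D_b|-|D_a|-\Psi(X_a,X_b,Y_b)-\Psi(Y_a,Y_b,X_a)\big)\Big].
\]
Put $\Psi_u=\Psi(X_{u-},X_u,Y_u)+\Psi(Y_{u-},Y_u,X_{u-})$ and $\ell^*_u=\ell_u1_{\{u\notin J,\,D_{u-}\ne0\}}$. By Lemma \ref{lem:reg}, $\ell_u=\ell^*_u$ for $u\in(a,\sigma)\setminus J$. Combining Lemma \ref{lem:key} with (\ref{eq:double}), (\ref{eq:tail}), (\ref{eq:diss}) and (\ref{eq:riem}), the double limit of $\sump\mu_b(|r'|)$ is at most
\[
\delta G(T)+4\delta+4\,\E(|X_T|-R)_++\E\sum_{u\le T}(\ell^*_u-\Psi_u)_+ .
\]
By independence, $X$ and $Y$ have no common jumps outside $J$. So $\Psi_u\uparrow\ell^*_u$ as $M\to\infty$ whenever $\ell^*_u>0$. As $\sum_{u\le T}\ell_u$ is integrable, the bound tends to zero as $\delta\to0$ and $R,M\to\infty$. The term $\tilde r'$ in (\ref{eq:split}) is treated in the same way.
\end{proof}

\section{Rigid And Extremal Marginals}

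We first decide when a single jump of the marginals leaves no freedom. The construction uses the balayage of Chacon and Walsh \cite{CW}.

\begin{lemma}\label{lem:rigid}
If $t\in J$ is rigid, then $\mu_{t-}$ and $\mu_t$ have only one martingale coupling. Otherwise they have at least two monotone martingale couplings.
\end{lemma}
\begin{proof}
Write $c_0=C(t-,\cdot)$ and $c_1=C(t,\cdot)$. By \cite[Theorem A.4]{BJ}, every martingale coupling is the identity outside $\{c_1>c_0\}$. On each component $I$ it couples $\mu_{t-}|_I$ to a measure on $\bar I$ which does not depend on the coupling, and which agrees with $\mu_t$ on $I$. This leaves no choice if $\mu_{t-}|_I$ is a point mass, or if the target is carried by the endpoints of $I$.

Now suppose that some component $I$ has $\mu_t(I)>0$ and contains two points of the support of $\mu_{t-}$. Let $\Lambda$ be the set of slopes of lines supporting $c_1$ at points of $I$. It is an interval, nondegenerate because $\mu_t(I)>0$. It lies in $(-1,0)$, since $c_0=c_1$ wherever $c_1$ has a supporting line of slope $-1$ or $0$. For $p\in\Lambda$, the supporting line $L_p$ of slope $p$ depends continuously on $p$. The set $O_p=\{L_p>c_0\}$ is a bounded interval $(\alpha,\beta)\subseteq I$, which has positive $\mu_{t-}$-measure and contains a point $z$ where $L_p=c_1$.

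Sweeping the mass of $\mu_{t-}$ from $O_p$ to its endpoints is a monotone martingale transition, and leads to the call function $\max(c_0,L_p)\le c_1$. Follow it by any monotone martingale transition to $\mu_t$, and call the resulting monotone coupling $\pi^p$. Its kernel is affine in $x\in O_p$. In the second transition no mass passes $z$, since the call functions agree there.

As $x$ ranges over the points of the support of $\mu_{t-}$ in $I$, the sets $\{p:x\in O_p\}$ are nonempty, relatively open and cover $\Lambda$. By connectedness, two of them meet. So there are $p<p'$ such that $O_p\cap O_{p'}$ contains two points of the support. With primes for the quantities belonging to $p'$, we have $z\le z'$. Also $L_{p'}>L_p$ to the right of $z'$, so $c_0(\beta')>L_p(\beta')$. As the two intervals overlap, this forces $\beta<\beta'$.

Consider the conditional expectation of $(y-z)_+$ given the starting point $x$. Under $\pi^p$ it is given on $O_p$ by the affine function $(\beta-z)(x-\alpha)/(\beta-\alpha)$, whose value at $\beta'$ is less than $\beta'-z$. Under $\pi^{p'}$ it is given on $O_{p'}$ by an affine function whose value at $\beta'$ is $\beta'-z$, because the mass at $\beta'$ stays in $[z',\infty)$. Different affine functions agree at one point at most, so $\pi^p\ne\pi^{p'}$.
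\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Choose an admissible $(C,\pi)$ and apply Theorem \ref{thm:main} to get existence. If all jumps are rigid, every martingale with marginals $C$ has the couplings $\pi$, and Theorem \ref{thm:main} gives uniqueness. Otherwise Lemma \ref{lem:rigid} gives two admissible choices of $\pi$, which lead to different laws.
\end{proof}

For the remaining theorem we follow the argument of \cite[Section 5]{Fit}. An element of $\cp$ is \emph{extremal} if it is an extreme point among those with the same value at time $0$. Lemmas 5.2 and 5.3 of \cite{Fit} state that an extremal element is fitted by only one martingale law, and that any element of $\cp$ agrees at two given times with an extremal element which is constant before the first and after the second.

\begin{proof}[Proof of Theorem \ref{thm:cts}]
The laws $\PP_{C_n,\pi^n}$ are Lipschitz, by Lemma \ref{lem:exist}. Given finitely many times, include them in the set $Q$ of Lemma \ref{lem:limit}. Every subsequence then has a further subsequence converging on $Q$, and Theorem \ref{thm:main} identifies the limit as $\PP_{C,\pi}$. This proves continuity.

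For the second statement, build the sequence $(C_n,\pi^n)$ in the proof of Lemma \ref{lem:exist} from extremal interpolations. It suffices to show that only one martingale law satisfying condition 2 fits $(C_n,\pi^n)$. Let $X$ be such a martingale. Let $X'$ equal $X$ on $[t_k,t_{k+1})$, with the constant values $X_{t_k}$ before and $X_{t_{k+1}-}$ afterwards. Its marginals are extremal, so its law is determined.

Take $s\in[t_k,t_{k+1})$ and an $\F_s$-measurable $0\le Z\le1$. The probability densities $1\pm(Z-\E[Z\mid X_s])$ preserve the law of $X_s$ and the martingale property after $s$. Using them to modify the marginals of $X'$ after $s$ gives two elements of $\cp$ whose average is extremal. They therefore coincide, which says that $X'_t$ is conditionally independent of $\F_s$ given $X_s$, for $t\ge s$. Together with condition 2, this shows that $X$ is Markov, with transitions determined by $(C_n,\pi^n)$.
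\end{proof}

\begin{thebibliography}{99}

\bibitem{BHS} M. Beiglb\"ock, M. Huesmann and F. Stebegg. Root to Kellerer. {\em S\'eminaire de Probabilit\'es XLVIII}, Springer, 2016.

\bibitem{BJ} M. Beiglb\"ock and N. Juillet. On a problem of optimal transport under marginal martingale constraints. {\em Ann. Probab.}, 44:42--106, 2016.

\bibitem{BLPS} M. Beiglb\"ock, G. Lowther, G. Pammer and W. Schachermayer. Faking Brownian motion with continuous Markov martingales. {\em Finance Stoch.}, 28, 2024.

\bibitem{BPS} M. Beiglb\"ock, G. Pammer and W. Schachermayer. From Bachelier to Dupire via optimal transport. {\em Finance Stoch.}, 26, 2022.

\bibitem{BHJ} M. Br\"uckerhoff, M. Huesmann and N. Juillet. Shadow martingales -- a stochastic mass transport approach to the peacock problem. {\em Electron. J. Probab.}, 27, no. 127, 2022.

\bibitem{CW} R. V. Chacon and J. B. Walsh. One-dimensional potential embedding. {\em S\'eminaire de Probabilit\'es X}, Springer, 1976.

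\bibitem{HK} K. Hamza and F. C. Klebaner. A family of non-Gaussian martingales with Gaussian marginals. {\em J. Appl. Math. Stoch. Anal.}, 2007.

\bibitem{HPRY} F. Hirsch, C. Profeta, B. Roynette and M. Yor. {\em Peacocks and Associated Martingales, with Explicit Constructions}. Springer, 2011.

\bibitem{Hobson} D. G. Hobson. Volatility misspecification, option pricing and superreplication via coupling. {\em Ann. Appl. Probab.}, 8:193--205, 1998.

\bibitem{JS} J. Jacod and A. N. Shiryaev. {\em Limit Theorems for Stochastic Processes}. Springer, second edition, 2003.

\bibitem{Juillet} N. Juillet. Martingales associated to peacocks using the curtain coupling. {\em Electron. J. Probab.}, 23, no. 8, 2018.

\bibitem{Kellerer} H. G. Kellerer. Markov-Komposition und eine Anwendung auf Martingale. {\em Math. Ann.}, 198:99--122, 1972.

\bibitem{Fit} G. Lowther. Fitting martingales to given marginals. arXiv:0808.2319, 2008.

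\bibitem{Back} G. Lowther. A generalized backward equation for one dimensional processes. arXiv:0803.3303, 2008.

\bibitem{Prop} G. Lowther. Properties of expectations of functions of martingale diffusions. arXiv:0801.0330, 2008.

\bibitem{Limits} G. Lowther. Limits of one-dimensional diffusions. {\em Ann. Probab.}, 37:78--106, 2009.

\bibitem{PRS} G. Pammer, B. A. Robinson and W. Schachermayer. A regularized Kellerer theorem in arbitrary dimension. arXiv:2210.13847, 2022.

\bibitem{Protter} P. E. Protter. {\em Stochastic Integration and Differential Equations}. Springer, second edition, 2004.

\bibitem{Strassen} V. Strassen. The existence of probability measures with given marginals. {\em Ann. Math. Statist.}, 36:423--439, 1965.

\end{thebibliography}
\end{document}
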